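\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}

\title{Vanishing Viscosity Limits for Symmetric Hyperbolic Systems with Non-Uniformly Characteristic Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the vanishing viscosity limit, under the Dirichlet condition, for linear symmetric hyperbolic systems whose boundary matrix may change rank. In one space dimension we find the exact Gevrey regularity that guarantees convergence. If the boundary matrix is of Gevrey order $2$, the viscous solutions converge strongly to the unique solution of a reduced problem, with no hypothesis on ranks or multiplicities. For every $s>2$ we construct a $2\times2$ system with coefficients of Gevrey order $s$ for which they do not converge, even as distributions. The construction also gives a smooth time-independent system in a half-plane with no vanishing viscosity limit. The first result rests on a trace estimate for logarithmically averaged mollifiers, and the second on a cascade to small scales driven by the boundary.
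\end{abstract}

\noindent\textbf{Keywords:} symmetric hyperbolic systems, vanishing viscosity, characteristic boundaries, boundary layers, Gevrey classes

\smallskip
\noindent\textbf{AMS subject classification:} 35L50, 35B25

\section{Introduction}

This paper deals with the initial-boundary-value problem
\begin{equation}\label{1.1}
\begin{cases}
u_t+(Au)_x+Bu=\eps u_{xx},& x>0,\ 0<t<T,\\
u(t,0)=0,\qquad u(0,x)=u_0(x).
\end{cases}
\end{equation}
The unknown $u=u^\eps$ takes values in $\R^n$, the matrix $A=A(t,x)$ is symmetric, and $\eps>0$ is a small viscosity. Systems of this form describe linear waves in a weakly viscous medium. We ask whether $u^\eps$ has a limit as $\eps\to0$, and which boundary condition the limit satisfies.

The answer depends on the boundary matrix $A_b(t)=A(t,0)$. The boundary is called non-characteristic if $A_b$ is invertible, and uniformly characteristic if $A_b$ is singular with constant rank. These two cases are classical, also in several dimensions. We refer to Bardos, Br\'ezis and Brezis \cite{BBB}, Bardos and Rauch \cite{BR} and Gu\`es \cite{Gu}, and to \cite{GS,GG,MZ} for quasilinear systems. For \eqref{1.1} the limit is then the solution of the hyperbolic system whose incoming components vanish on the boundary. The uniqueness of that solution comes from the theory of Lax and Phillips \cite{LP} and Rauch \cite{Ra1}, which uses the constancy of the rank.

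The rank changes whenever a characteristic speed crosses zero on the boundary, for instance when inflow turns into outflow. For a single equation this does no harm \cite{Ba}. For systems, the hyperbolic problem has been studied under structural hypotheses on the way the rank changes \cite{Ra2,NT,Se}. To our knowledge it has remained open whether the vanishing viscosity limit exists for every linear symmetric system with smooth coefficients.

We show that it does not, and we locate the threshold in one space dimension. If $A_b$ is of Gevrey order $2$, in particular if it is analytic, then $u^\eps(t)$ converges strongly in $L^2$ for all $t$ and all $u_0\in L^2$ (Theorem \ref{thm:conv}). For every $s>2$ there is a $2\times2$ matrix $A(t)$ of Gevrey order $s$ for which convergence fails, with $B=0$ (Theorem \ref{thm:div}).

The second theorem has three notable consequences. (1) Any nonzero datum $u_0$, however smooth, can serve as a counterexample, and the hyperbolic problem then has several solutions that are all viscous limits. (2) For one fixed $A$, different sequences $\eps\to0$ return approximately $u_0$, $-u_0$ or $0$ at the final time. In fact they approximate every contraction of a prescribed finite-dimensional space. (3) Convergence also fails for a time-independent system with $C^\infty$ coefficients in a half-plane, with the Laplacian as viscosity (Theorem \ref{thm:plane}). So the rank hypothesis cannot be dropped from the multi-dimensional theory either. Our positive result is confined to one space dimension.

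There is related work in two directions. For strictly hyperbolic conservation laws with small data, boundaries at which one eigenvalue may vanish are treated in \cite{BS,AMS}. For passive scalars, non-convergence of the vanishing diffusivity limit was proved in \cite{CCS,AV,HT}. The velocity fields there are necessarily not Lipschitz, whereas our coefficients are smooth and the small scales are created at the boundary. From \cite{CCS,HT} we borrow the pattern of a cascade to small scales followed by its reversal. Two of our building blocks imitate devices from quantum mechanics, the Zeno effect \cite{MS} and interaction-free measurement \cite{KWH}.

Section \ref{sec2} fixes the notation and the notion of solution. In Section \ref{sec3} we derive the reduced boundary condition and prove convergence. Section \ref{sec4} provides the building blocks of the counterexample, which are assembled in Section \ref{sec5}. An estimate for Gevrey matrices is proved in the Appendix.

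\section{Preliminaries}\label{sec2}

We assume that $A$ is real, symmetric, bounded and Lipschitz on $[0,T]\times[0,\infty)$, and that $B$ is bounded and measurable. For $x<0$ we set $A=A_b(t)$ and $B=0$. The symbols $|\cdot|$ and $\langle\cdot,\cdot\rangle$ refer to $\R^n$, while $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$ in $x$. A function $f$ belongs to the Gevrey class $G^s$ if $|f^{(m)}|\le C^{m+1}(m!)^s$ for some $C$ and all $m\ge0$.

For $u_0\in L^2(\R_+)$, problem \eqref{1.1} has a unique solution $u^\eps$ in $C([0,T];L^2)\cap L^2(0,T;H_0^1)$. With $Z=A_x+B+B^*$, it satisfies
\begin{equation}\label{2.1}
\|u^\eps(t)\|^2+2\eps\int_0^t\|u^\eps_x\|^2+\int_0^t(Zu^\eps,u^\eps)=\|u_0\|^2 .
\end{equation}
Multiplying $u^\eps$ by $e^{-\gamma t}$ adds $2\gamma I$ to $Z$. Hence we may and do assume that $Z\ge0$.

Write $A_b=A_+-A_-$, where $A_\pm=\max(\pm A_b,0)$.

\begin{definition}
A weakly continuous map $u:[0,T]\to L^2(\R_+)$ with $u(0)=u_0$ is an \emph{admissible solution} if its extension by zero to $x<0$ satisfies
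\begin{equation}\label{2.2}
u_t+(Au)_x+Bu=-q(t)\,\delta_{x=0}\quad\text{in }(0,T)\times\R,\qquad q=A_-^{1/2}g,
\end{equation}
for some $g\in L^2(0,T;\R^n)$ with $g(t)\in\operatorname{Ran}A_-(t)$ almost everywhere.
\end{definition}

If $u$ has a square-integrable trace, the boundary condition in \eqref{2.2} says that $A_+u(t,0)=0$, and then $g=A_-^{1/2}u(t,0)$. In general it has the following meaning. Let $u$ solve the equation in $x>0$, and let $\psi(t)$ be Lipschitz with compact support in $(0,T)$. Then $\phi(x)=\int\langle Au,\psi\rangle\,dt$ belongs to $H^1(\R_+)$, and \eqref{2.2} is equivalent to
\begin{equation}\label{2.3}
\phi(0)=-\int_0^T\langle q,\psi\rangle\,dt\qquad\text{for all such }\psi .
\end{equation}

\section{Reduced boundary condition and convergence}\label{sec3}

We first show that all viscous limits are admissible. We then prove an energy identity for admissible solutions, and only this second step needs Gevrey regularity.

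\subsection{The boundary layer}

The reduced boundary condition comes, as usual \cite{GS,GG}, from the stable subspace of the layer equation. We obtain that equation by a weak limit, so that no assumption on the rank is required.

\begin{prop}\label{prop:layer}
Every sequence $\eps\to0$ has a subsequence along which $u^\eps(t)\rightharpoonup u(t)$ in $L^2$ for all $t$, where $u$ is an admissible solution and
\begin{equation}\label{3.1}
\int_0^t|g|^2\le\liminf\,2\eps\int_0^t\|u_x^\eps\|^2,\qquad 0\le t\le T.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{2.1}, $u^\eps$ is bounded in $L^\infty(L^2)$ and $u^\eps_t$ is bounded in $L^2(H^{-1})$. So a subsequence converges weakly, for each $t$, to a weakly continuous solution $u$ of the inviscid equation in $x>0$. Put $U^\eps(t,y)=\eps u^\eps_x(t,\eps y)$. Since $\int_0^\infty|U^\eps|^2dy=\eps\|u_x^\eps\|^2$, we may assume that $U^\eps\rightharpoonup U$ in $L^2((0,T)\times\R_+)$.

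For $\psi$ as in \eqref{2.3}, the functions $\phi^\eps(x)=\int\langle Au^\eps-\eps u^\eps_x,\psi\rangle\,dt$ satisfy $(\phi^\eps)'=\int\langle u^\eps,\psi'-B^*\psi\rangle\,dt$. They therefore converge weakly to $\phi$ in $H^1(\R_+)$, and $\phi^\eps(\eps y)\to\phi(0)$ locally uniformly in $y$. On the other hand, $u^\eps(t,\eps y)=\int_0^yU^\eps$ by the Dirichlet condition. Passing to the limit gives
\[
\int_0^T\Big\langle A_b\int_0^yU-U,\ \psi\Big\rangle\,dt=\phi(0)\qquad\text{for a.e. }y>0 .
\]
Thus $q=U-A_b\int_0^yU$ is independent of $y$, it satisfies \eqref{2.3}, and $U=e^{yA_b(t)}q(t)$. Since $U(t,\cdot)\in L^2$, the vector $q(t)$ lies in $\operatorname{Ran}A_-(t)$. Write $q=A_-^{1/2}g$ with $g\in\operatorname{Ran}A_-$. Then $|g|^2=2\int_0^\infty|U|^2dy$, and \eqref{3.1} follows from the weak lower semicontinuity of the norm.
\end{proof}

\subsection{Trace estimate}

For an integer $m\ge1$, we smooth the projection onto the outgoing modes by setting
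\[
P_m(t)=F\big(A_b(t)/\delta\big),\qquad \delta=e^{-2m},\qquad F(M)=\tfrac12\big(I-M(I+M^2)^{-1/2}\big).
\]
The matrix $P_m$ commutes with $A_b$. Checking on eigenvalues, we find
\begin{equation}\label{3.2}
0\le P_m\le I,\qquad -P_mA_b\ge A_--\delta I,\qquad |(I-P_m)A_-^{1/2}|\le\delta^{1/2}.
\end{equation}
The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:var}
If $A_b\in G^2$, then $\int_0^T|P_m'|\,dt\le Cm^2$ with $C$ independent of $m$.
\end{lemma}

To compensate for the factor $m^2$, we use mollifiers spread over $m$ scales. Let $\mathcal K_m$ be the set of kernels
\[
k(x)=\int_m^{2m}w(r)\,e^r\exp(-e^rx)\,dr\quad(x>0),\qquad 0\le w\le\frac2m,\quad\int_m^{2m}w=1,
\]
extended by zero to $x<0$. They satisfy
\begin{equation}\label{3.3}
\int k=1,\qquad \int xk\le e^{-m},\qquad \|k\|\le e^m,\qquad 0\le k(x)\le\frac2{mx}\quad(x>0).
\end{equation}
For an admissible solution $u$ and $k\in\mathcal K_m$, put
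\[
v(t,x)=\int_0^\infty k(y)u(t,x+y)\,dy\quad(x\in\R),\qquad v^\sharp(t)=\int_0^\infty k(y)v(t,-y)\,dy .
\]
Then $v\in L^\infty(H^1(\R))$, and \eqref{2.2} gives
\begin{equation}\label{3.4}
v_t+(Av)_x+Bv=-q(t)k(-x)+\rho .
\end{equation}
Here $\rho$ is the commutator of $\partial_x(A\,\cdot)+B$ with the mollifier, applied to $u$. By Friedrichs' lemma \cite{Fr}, the commutator for the single kernel $e^r\exp(-e^rx)$ tends to zero in $L^2((0,T)\times\R)$ as $r\to\infty$. Averaging in $r$, we see that $\rho\to0$ in this space as $m\to\infty$. From \eqref{3.4} we obtain
\begin{equation}\label{3.5}
\frac d{dt}\|v\|^2+(Zv,v)=-2\langle q,v^\sharp\rangle+2(\rho,v).
\end{equation}

The operator with kernel $1/(x+y)$ has norm $\pi$ on $L^2(\R_+)$ by Hilbert's inequality. So the last bound in \eqref{3.3} yields the key estimate
\begin{equation}\label{3.6}
\|v(t)\|_{L^2(x<0)}\le\frac{2\pi}m\|u(t)\| .
\end{equation}

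\begin{lemma}\label{lem:trace}
Assume $A_b\in G^2$. For any choice of kernels $k\in\mathcal K_m$, the functions $A_-^{1/2}v(\cdot,0)$ converge weakly to $g$ in $L^2(0,T)$ as $m\to\infty$.
\end{lemma}

\begin{proof}
\textbf{Step 1: boundedness.} Set $\mathcal E(t)=\|v\|^2-\int_{x<0}\langle P_mv,v\rangle\,dx$, so that $0\le\mathcal E\le\|u\|^2$. In $x<0$ the coefficient in \eqref{3.4} is $A_b$, which commutes with $P_m$. Hence \eqref{3.4} and \eqref{3.5} give
\[
\mathcal E'=\langle P_mA_bv,v\rangle\big|_{x=0}-2\langle(I-P_m)q,v^\sharp\rangle-\int_{x<0}\langle P_m'v,v\rangle\,dx+f,
\]
where $f$ collects the terms with $Z$ and $\rho$ and is bounded in $L^1(0,T)$. By \eqref{3.3}, both $|v(t,0)|$ and $|v^\sharp(t)|$ are at most $\delta^{-1/2}\|u(t)\|$. We integrate in time and use \eqref{3.2}, \eqref{3.6} and Lemma \ref{lem:var} to get
\[
\int_0^T|A_-^{1/2}v(t,0)|^2dt\le C+C\int_0^T|g|\,dt+\frac C{m^2}\int_0^T|P_m'|\,dt\le C .
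\]

\textbf{Step 2: the limit.} Let $\tilde g$ be a weak limit point. It takes values in $\operatorname{Ran}A_-$. We have $|A-A_b|\le Cx$, and $\|xk\|\to0$ by \eqref{3.3}. Therefore, in the notation of \eqref{2.3},
\[
\int_0^T\langle A_bv(t,0),\psi\rangle\,dt=\int_0^\infty k\phi\,dx+o(1)\longrightarrow-\int_0^T\langle A_-^{1/2}g,\psi\rangle\,dt .
\]
Take $\psi=h(A_b)\psi_0$, with $h\in C_c^\infty(-\infty,0)$ and $\psi_0\in C_c^\infty((0,T);\R^n)$. Since $h(A_b)A_b=-h(A_b)A_-$, we find $h(A_b)A_-^{1/2}(\tilde g-g)=0$. As $h$ is arbitrary, $\tilde g=g$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:conv}
Assume that $A_b\in G^2$ on $[0,T]$. For every $u_0\in L^2(\R_+)$ there is exactly one admissible solution $u$. It satisfies
\begin{equation}\label{3.7}
\|u(t)\|^2+\int_0^t|g|^2+\int_0^t(Zu,u)=\|u_0\|^2,
\end{equation}
and $\|u^\eps(t)-u(t)\|\to0$ as $\eps\to0$, for every $t\in[0,T]$.
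\end{theorem}

\begin{proof}
Let $u$ be any admissible solution, and let $k\in\mathcal K_m$ correspond to $w=1/m$. Then $v^\sharp=\int_0^\infty k^\sharp u\,dx$, where
\[
k^\sharp(x)=\int_0^\infty k(y)k(x+y)\,dy=\frac1m\int_m^{2m}\hat k(e^r)\,e^r\exp(-e^rx)\,dr
\]
and $\hat k(\lambda)=\int k(y)e^{-\lambda y}dy\in[0,1]$. Moreover,
\[
\int_0^\infty k^\sharp=\int_0^\infty k(y)\int_y^\infty k(z)\,dz\,dy=\frac12 .
\]
So $2k^\sharp\in\mathcal K_m$. Lemma \ref{lem:trace}, applied to this kernel, gives
\[
2\int_0^t\langle q,v^\sharp\rangle=\int_0^t\langle g,A_-^{1/2}\,2v^\sharp\rangle\longrightarrow\int_0^t|g|^2 .
\]
Since $v(t)\to u(t)$ in $L^2$ for every $t$, integrating \eqref{3.5} and letting $m\to\infty$ proves \eqref{3.7}.

Applied to a difference of two admissible solutions, \eqref{3.7} gives uniqueness. Proposition \ref{prop:layer} then gives existence and the weak convergence of the whole family $u^\eps(t)$. Finally, \eqref{2.1}, \eqref{3.1}, \eqref{3.7} and $Z\ge0$ imply $\limsup\|u^\eps(t)\|^2\le\|u(t)\|^2$. Hence the convergence is strong.
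\end{proof}

\section{Building blocks}\label{sec4}

From now on $n=2$, $B=0$ and $A=A(t)$. In this section we construct coefficients whose solution operators perform prescribed tasks.

\subsection{Preparations}

Let $H=L^2(\R_+;\R^2)$. For $A$ defined on a compact interval, let $S^\nu[A]$ be the solution operator of \eqref{1.1} across that interval with viscosity $\nu$. It is a contraction on $H$ by \eqref{2.1}. We write $\|R\|_E$ for the norm of an operator $R$ restricted to a subspace $E$. A map defined on a subspace is extended by zero on the orthogonal complement.

Two facts will be used constantly. The first is that errors add. If $S_j,R_j$ are contractions and $R_jE_j\subset E_{j+1}$, then
\begin{equation}\label{4.1}
\|S_L\cdots S_1-R_L\cdots R_1\|_{E_1}\le\sum_j\|S_j-R_j\|_{E_j}.
\end{equation}
The second is scaling. Let $(D_\ell u)(x)=\ell^{-1/2}u(x/\ell)$. If $A$ is defined on $[0,1]$, its \emph{copy at scale $\ell$} on $\Delta=[t_0,t_0+\tau]$ is $A_{\ell,\Delta}(t)=(\ell/\tau)A((t-t_0)/\tau)$. We have
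\begin{equation}\label{4.2}
S^\eps[A_{\ell,\Delta}]=D_\ell\,S^{\eps\tau/\ell^2}[A]\,D_\ell^{-1},
\end{equation}
and we call $\eps\tau/\ell^2$ the effective viscosity of the copy.

Let $X\subset H$ consist of the functions that are constant on each cell $(j,j+1)$, $j\ge0$. Let $X_d\subset X$ consist of those supported in $[0,d]$. Denote by $\Sigma$ the shift to the right by $1$ on $H$, so that $\Sigma^*\Sigma=I$.

A \emph{pulse} on an interval $\Delta$ is a coefficient $\tilde A=a(t)M$, where $a\ge0$ is bounded, $\int_\Delta a=1$, and $M$ is a rank-one orthogonal projection $\Pi$, or $-I$, or $0$. Its inviscid solution operator is, respectively,
\[
V_\Pi=\Sigma\Pi+(I-\Pi),\qquad \Sigma^*,\qquad I .
\]
A \emph{word} of length $L$ is a product of $L$ such pulse operators. Words are contractions and preserve $X$.

\begin{lemma}\label{lem:pulse}
Let $\tilde A$ be a pulse on $\Delta$ with operator $W$. If $\|A-\tilde A\|_{L^1(\Delta)}+\sqrt{\nu|\Delta|}\le\kappa$, then $\|S^\nu[A]-W\|_X\le C_0\kappa^{1/3}$, where $C_0$ is an absolute constant.
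\end{lemma}

\begin{proof}
We may assume that $\kappa$ is small. Put $b=\kappa^{2/3}$. Let $\zeta$ be the piecewise linear cut-off that vanishes within distance $b$ of the integers and equals $1$ beyond distance $2b$. For $u\in X$ with $\|u\|\le1$, we have $\|u-\zeta u\|\le2\sqrt b$ and $\|(\zeta u)_x\|\le\sqrt{2/b}$. So it suffices to treat the datum $\zeta u$. Let $z$ be the corresponding viscous solution.

Suppose first that $M\ne-I$, or that $u=0$ on $(0,1)$. The inviscid solution $w$ for $\tilde A$ with datum $\zeta u$ then stays in $H^1_0$, and $\|w_x\|\le\sqrt{2/b}$. The difference $e=z-w$ satisfies
\[
\frac12\frac d{dt}\|e\|^2+\nu\|e_x\|^2=((\tilde A-A)w_x,e)-\nu(w_x,e_x).
\]
Hence $\sup\|e\|\le3\kappa\sqrt{2/b}\le C\kappa^{1/3}$.

By linearity, only the case where $M=-I$ and $u$ is supported in $[0,1]$ remains. Here $Wu=0$. Let $\Phi(x)=(1+e^{-x/\kappa})^{-1}$, so that $\kappa\Phi''\le\Phi'$. Let $\xi(t)$ start from $1-b/2$ and solve $\xi'=-a+|A-\tilde A|+\nu/\kappa$. Then
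\[
\frac d{dt}\int\Phi(x-\xi)|z|^2dx\le\int\Phi'(x-\xi)\Big(\langle Az,z\rangle+\big(\tfrac\nu\kappa-\xi'\big)|z|^2\Big)dx\le0 .
\]
Initially the weight is at most $e^{-b/(2\kappa)}$ on the support of $\zeta u$. At the final time $\xi\le2\kappa-b/2\le0$, so the weight is at least $1/2$ on $\R_+$. Thus $\|S^\nu[A]\zeta u\|^2\le2e^{-b/(2\kappa)}\le C\kappa^{2/3}$.
\end{proof}

We let $SO(2d)$ act on $H$ as follows. For each $x\in(0,1)$ it acts on the vector $(u(x),u(x+1),\dots,u(x+d-1))\in\R^{2d}$, and it leaves $u$ unchanged on $(d,\infty)$. The next lemma is a form of the Zeno effect \cite{MS}: many small absorptions at the boundary produce an almost lossless rotation.

\begin{lemma}\label{lem:word}
For each $Q\in SO(2d)$ there is a constant $C$ such that, for every $N\ge1$, some word $W$ of length at most $CN$ satisfies $\|W-Q\|\le C/N$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $J(u_1,u_2)=(-u_2,u_1)$ and $V(u_1,u_2)=(\Sigma u_1,u_2)$. The operator $V$ is an isometric pulse operator, and $V^*$ is a word because $V_\Pi^*=\Sigma^*V_{I-\Pi}$. For an integer $h\ge0$, put $G_h=V^{*h}JV^h$. The contraction $V^{*h}e^{\alpha J/N}V^h$ equals $I+\alpha G_h/N+O(N^{-2})$. Therefore
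\[
\big(V^{*h}e^{\alpha J/N}V^h\big)^N=e^{\alpha G_h}+O(1/N)
\]
in operator norm.

Let $\mathcal Q$ be the group of finite products $\prod_je^{\alpha_jG_{h_j}}$ with $\sum_j\alpha_j=0$. Each element of $\mathcal Q$ is within $O(1/N)$ of a product of $O(N)$ pulse operators and constant rotations, and the angles of these rotations sum to zero. Conjugation by a constant rotation maps pulse operators to pulse operators. So all rotations can be moved to the left, where they cancel. This proves the assertion for every $Q\in\mathcal Q$.

\textbf{Step 2.} We check that $SO(2d)\subset\mathcal Q$. Write $u(x+j)=(a_j,b_j)$. Since $G_h(u_1,u_2)=(-\Sigma^{*h}u_2,\Sigma^hu_1)$, the operator $e^{\alpha G_h}$ rotates every pair $(a_j,b_{j+h})$ by $\alpha$ and fixes $b_0,\dots,b_{h-1}$. Thus $e^{-\pi G_0}e^{\pi G_h}$ changes the signs of $b_0,\dots,b_{h-1}$ only. It follows that the sign change $F_j$ of the single coordinate $b_j$ belongs to $\mathcal Q$.

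For $h\le j$, the element $F_je^{-\alpha G_h}F_je^{\alpha G_h}$ of $\mathcal Q$ rotates the pair $(a_{j-h},b_j)$ by $2\alpha$ and fixes all other coordinates. Taking $h=0,1$ gives all rotations of neighbouring coordinates in the list $b_0,a_0,b_1,a_1,\dots,b_{d-1},a_{d-1}$. These generate $SO(2d)$.
\end{proof}

Next we realize words by Gevrey coefficients. Fix $s>2$, and choose $\beta\in(1,2)$ with
\[
\sigma:=3\beta-1<s .
\]
Let $\mathcal G$ be the set of symmetric $2\times2$ matrix functions of class $G^\sigma$ with compact support in $(0,1)$. Choose $\chi\in G^\beta$ with compact support in $(0,1)$, such that $0\le\chi\le1$ and $\chi=1$ on $[\frac14,\frac34]$. Choose a Schwartz function $\varphi\ge0$ with integral $1$ whose Fourier transform is supported in $[-1,1]$. Then $|\varphi^{(m)}|\le C$ for all $m$.

Let $W$ be a word of length $L$ whose pulses have matrices $M_1,\dots,M_L$, in order of action. Divide $[\frac14,\frac34]$ into $L$ equal slots with midpoints $t_l$. For $r\ge1$, define
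\[
A^{W,r}(t)=\chi(t)\sum_{l=1}^L\omega\,\varphi\big(\omega(t-t_l)\big)M_l,\qquad\omega=rL .
\]
For any $p$, the $l$-th bump has mass at most $C_pr^{-p}$ outside its slot. So $A^{W,r}$ is within $C_pLr^{-p}$ in $L^1$ of a sequence of $L+2$ pulses, the first and last of which are zero. Lemma \ref{lem:pulse} and \eqref{4.1} give
\begin{equation}\label{4.3}
\|S^\nu[A^{W,r}]-W\|_X\le C_pL\big(Lr^{-p}+\sqrt\nu\big)^{1/3}.
\end{equation}
Leibniz' rule gives
\begin{equation}\label{4.4}
|\partial_t^mA^{W,r}|\le C^{m+1}L\omega\max_{0\le j\le m}j^{\beta j}\omega^{m-j}.
\end{equation}
In particular, $A^{W,r}\in\mathcal G$.

\subsection{Gates and switches}

\begin{lemma}[Gate]\label{lem:gate}
Let $E\subset H$ be finite-dimensional, $R$ a contraction on $H$, and $\eta>0$. There is $A\in\mathcal G$ such that $\|S^\nu[A]-R\|_E\le\eta$ for all sufficiently small $\nu$.
\end{lemma}

\begin{proof}
Choose $h$ and $d$ so that the orthogonal projection $\mathsf P$ onto $D_hX_d$ satisfies $\|\mathsf P-I\|_{E+RE}\le\eta/6$. For any contraction $S$ we have
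\begin{equation}\label{4.5}
\|S-R\|_E\le\|S-\mathsf PR\|_{D_hX_d}+3\|\mathsf P-I\|_{E+RE}.
\end{equation}
By this and \eqref{4.2}, we may assume that $E=X_d$ and that $R$ is a contraction of $X_d$. The map $u\mapsto(I-R^*R)^{1/2}u+\Sigma^dRu$ is an isometry from $X_d$ into $X_{2d}$. It is therefore the restriction of some $Q\in SO(4d)$, and $\Sigma^{*d}Q=R$ on $X_d$. Approximate $\Sigma^{*d}Q$ by a word using Lemma \ref{lem:word}, and apply \eqref{4.3} with $r$ large.
\end{proof}

The next block performs one task at a given viscosity and another at all much smaller viscosities. Its mechanism is that of \cite{KWH}, with viscosity as the absorber.

\begin{lemma}[Switch]\label{lem:switch}
Let $E\subset H$ be finite-dimensional, $R_0,R_1$ contractions on $H$, and $\eta>0$. For every sufficiently small $\nu>0$ there is $A\in\mathcal G$ such that
\[
\|S^\nu[A]-R_1\|_E\le\eta,
\]
and $\|S^\mu[A]-R_0\|_E\le\eta$ for all sufficiently small $\mu>0$.
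\end{lemma}

\begin{proof}
Let $\mathsf P$ be the orthogonal projection onto $E_1=E+R_0E+R_1E$. Take a space $E_2\supset E_1$ of twice the dimension. Dilating as in the previous proof, we find orthogonal maps $Q_0,Q_1$ of $E_2$ with $\mathsf PQ_i=R_i$ on $E$. Put $Q=Q_1^{-1}Q_0$.

Choose $N$ so that $\theta=\pi/(2N)$ satisfies $1-\cos^{2N}\theta\le\eta/2$. Put $\eta'=\eta/(20N)$ and $\tau=1/(4N)$. Where $A=0$, the evolution is the Dirichlet heat semigroup. Let $\nu$ be so small that $\|e^{\nu t\partial_x^2}-I\|_{E_2}\le\eta'$ for $0\le t\le1$. The high-frequency spectral subspaces of the Dirichlet Laplacian are infinite-dimensional. Hence there is an isometry $\iota:E_2\to E_2^\perp$ with $\|e^{\nu\tau\partial_x^2}\iota\|\le\eta'$.

On $E_3=E_2\oplus\iota E_2$, define the rotation
\[
\Theta_1u=\cos\theta\,u+\sin\theta\,\iota u,\qquad\Theta_1\iota u=-\sin\theta\,u+\cos\theta\,\iota u\qquad(u\in E_2).
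\]
Define $\Theta_2$ in the same way with $\iota Q^{-1}$ and $-\theta$ in place of $\iota$ and $\theta$. Then $\Theta_2^N\Theta_1^N=Q$ on $E_2$.

Lemma \ref{lem:gate} provides gates for $\Theta_1$, $\Theta_2$ and $\mathsf PQ_1$ on $E_3$ with tolerance $\eta'$. We use copies of them at scale $1$, on intervals of length at most $1/(4N+2)$. By \eqref{4.2}, we can take these intervals so short that the tolerance is met for all viscosities up to $\nu$. Let $A$ consist of $N$ gates $\Theta_1$ and then $N$ gates $\Theta_2$, each followed by a pause ($A=0$) of length $\tau$, and finally the gate $\mathsf PQ_1$. The unused part of $[0,1]$ is an initial pause.

For small $\mu$, every pause is within $\eta'$ of the identity on $E_3$. By \eqref{4.1}, $S^\mu[A]$ is then within $(4N+2)\eta'$ of $\mathsf PQ_1Q=R_0$ on $E$.

At viscosity $\nu$, each pause of length $\tau$ after a gate is within $2\eta'$, on $E_3$, of the orthogonal projection onto $E_2$. A rotation $\Theta_i$ followed by this projection acts on $E_2$ as multiplication by $\cos\theta$. So $S^\nu[A]$ is within $(6N+2)\eta'\le\eta/2$ of $(\cos^{2N}\theta)R_1$ on $E$.
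\end{proof}

\subsection{Compression at bounded cost}

The last block shrinks the data by an arbitrarily large factor while the coefficients stay bounded in $G^\sigma$. The restriction $s>2$ originates here.

\begin{lemma}[Compressor]\label{lem:comp}
Let $d\ge1$ and $\eta>0$. There are $\nu_0>0$, $C>0$ and coefficients $A_K^\pm\in\mathcal G$, $K=1,2,\dots$, such that $|\partial_t^mA_K^\pm|\le C^{m+1}(m!)^\sigma$ for all $m$ and $K$, and
\[
\|S^\nu[A_K^-]-D_{2^{-K}}\|_{X_d}\le\eta,\qquad\|S^\nu[A_K^+]D_{2^{-K}}-I\|_{X_d}\le\eta
\]
whenever $0<\nu\le4^{-K}\nu_0$.
\end{lemma}

\begin{proof}
\textbf{Step 1: definition.} The map $D_{1/2}$ sends $D_2X_d\subset X_{2d}$ isometrically onto $X_d$. So it agrees on $D_2X_d$ with some $Q\in SO(4d)$. Let $\Lambda\ge1$ be large. For $1\le i\le K$, put
\[
N_i=\big\lceil\Lambda\min(i,K+1-i)^\beta\big\rceil,\qquad r_i=\Lambda i^{\beta-1},\qquad\tau_i=i^{-\beta}\Big/\sum_{j\le K}j^{-\beta}.
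\]
By Lemma \ref{lem:word} there is a word $W_i$ of length $L_i\le CN_i$ with $\|W_i-Q\|\le C/N_i$. Divide $[0,1]$ into consecutive intervals $\Delta_i$ of lengths $\tau_i$. On $\Delta_i$, let $A_K^-$ be the copy of $A^{W_i,r_i}$ at scale $2^{-i}$.

\textbf{Step 2: error.} The $i$-th piece approximates $D_{1/2}$ on $D_{2^{1-i}}X_d$, and its effective viscosity is at most $4^{i-K}\nu_0$. By \eqref{4.1}--\eqref{4.3}, the total error is at most
\[
\sum_{i=1}^K\Big(\frac C{N_i}+C_pL_i^{4/3}r_i^{-p/3}+C_pL_i\,\nu_0^{1/6}\,2^{(i-K)/3}\Big).
\]
The first terms sum to at most $C/\Lambda$ because $\beta>1$. So do the second terms if $p$ is fixed large enough, since $L_i\le C\Lambda i^\beta$. The third terms sum to at most $C\Lambda\nu_0^{1/6}$, since $L_i\le C\Lambda(K+1-i)^\beta$. These constants are independent of $K$ and $\Lambda$. We choose $\Lambda$ large and then $\nu_0$ small.

\textbf{Step 3: regularity.} With $\Lambda$ fixed, we have $L_i\le Ci^\beta$, $\tau_i^{-1}\le Ci^\beta$ and $r_iL_i\le Ci^{2\beta-1}$. By \eqref{4.4}, on $\Delta_i$,
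\[
|\partial_t^mA_K^-|\le C^{m+1}2^{-i}i^{4\beta-1}\max_{0\le j\le m}j^{\beta j}\,i^{\beta m+(2\beta-1)(m-j)}.
\]
The factor $2^{-i/2}i^{4\beta-1}$ is bounded, which settles the case $m=0$. For $m\ge1$ we also use $2^{-i/2}i^a\le(Cm)^a$ for $0\le a\le5m$. As $\beta\le2\beta-1$, we obtain
\[
|\partial_t^mA_K^-|\le C^{m+1}m^{(3\beta-1)m}\le C_1^{m+1}(m!)^\sigma .
\]

The coefficient $A_K^+$ is built in the same way, with $Q^{-1}$ in place of $Q$ and with the intervals $\Delta_i$ in reverse order.
\end{proof}

\begin{remark}
The following count explains the index $2$, though the proofs do not rely on it. Halving the scale with $N_i$ pulses causes an error of order $1/N_i$. A coefficient of class $G^s$ and amplitude $2^{-i}$ can oscillate at frequency about $i^s$, so this halving takes a time of order $N_i/i^s$. The series $\sum1/N_i$ and $\sum N_i/i^s$ can both converge only if $s>2$.
\end{remark}

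\section{Non-convergence}\label{sec5}

\subsection{The half-line}

\begin{theorem}\label{thm:div}
Let $s>2$ and $\eta>0$, and let $E\subset L^2(\R_+;\R^2)$ be finite-dimensional. There is a symmetric $2\times2$ matrix function $A(t)$ of class $G^s$, with compact support in $(0,1)$, such that
\[
\liminf_{\eps\to0}\|S^\eps[A]-R\|_E\le\eta
\]
for every linear contraction $R:E\to E$.
\end{theorem}

The coefficient will consist of nested stages. Each stage compresses the data and presents them to a switch. At the viscosity $\eps_k$, the first $k-1$ switches pass the data on to finer scales. The $k$-th switch applies a contraction $R_k$ and holds the data at its own scale until the mirror stages bring them back.

\begin{proof}
By \eqref{4.5} and \eqref{4.2} we may assume that $E=X_d$. Let $(R_k)_{k\ge1}$ be a sequence of contractions of $X_d$ in which every tail is dense. Put $\eta_k=2^{-k}\eta/5$ and $\tau_k=2^{-k-2}$.

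Divide $[0,\frac12)$ into consecutive intervals $\Delta_1,\Delta_1',\Delta_2,\Delta_2',\dots$ with $|\Delta_k|=|\Delta_k'|=\tau_k$. Let $\bar\Delta_k$ and $\bar\Delta_k'$ be their mirror images about $t=\frac12$. These four intervals form stage $k$. The central interval left over by the first $k$ stages has length $4\tau_k$.

Write $[A]_s=\sup_m\|A^{(m)}\|_\infty/(m!)^s$. Since $\sigma<s$, this quantity is finite for every copy of an element of $\mathcal G$, and it is proportional to the scale of the copy.

\textbf{Step 1: the blocks.} Choose $\kappa_k\downarrow0$ with $C_0(2\kappa_k)^{1/3}\le\eta_k$. For each $k$, Lemma \ref{lem:comp} with tolerance $\eta_k$ gives a threshold $\nu_{0,k}$ and coefficients $A^\pm_{k,K}$. Their copies at scale $1$ on an interval of length $\tau_k$ satisfy $[\,\cdot\,]_s\le\Gamma_k$, with $\Gamma_k$ independent of $K$. Put
\[
\lambda_k=\min\big(\tfrac12,\ \kappa_k/\Gamma_{k+1}\big).
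\]

Apply Lemma \ref{lem:switch} on the space $X_d+D_{\lambda_k}X_d$, with tolerance $\eta_k$, to the two pairs $(D_{\lambda_k},R_k)$ and $(D_{\lambda_k}^{-1},I)$. We use a common viscosity $\nu_k\le\min(\nu_{0,k},\kappa_k^2/4)$. This gives switches $A_k^{\rm in}$ and $A_k^{\rm out}$. They perform the second operator of their pair at viscosity $\nu_k$, and the first at all sufficiently small viscosities. Let $\Gamma_k'$ bound $[\,\cdot\,]_s$ for their copies at scale $1$ on an interval of length $\tau_k$.

\textbf{Step 2: the scales.} Start with $h_1=1$. Given $h_k$ and an integer $K_k$, put
\[
\ell_k=2^{-K_k}h_k,\qquad h_{k+1}=\lambda_k\ell_k,\qquad\eps_k=\nu_k\ell_k^2/\tau_k .
\]
On $\Delta_k$ and $\bar\Delta_k$, let $A$ be the copy at scale $h_k$ of $A^-_{k,K_k}$ and $A^+_{k,K_k}$, respectively. On $\Delta_k'$ and $\bar\Delta_k'$, let $A$ be the copy at scale $\ell_k$ of $A_k^{\rm in}$ and $A_k^{\rm out}$, respectively. Set $A(\frac12)=0$.

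We choose $K_k$ inductively, so large that the following hold.
\begin{enumerate}
\item[(i)] $\eps_k\le1/k$, and $\ell_k\Gamma_k'\le\kappa_{k-1}\ell_{k-1}$ if $k\ge2$.
\item[(ii)] At viscosity $\eps_k$, in each stage $j<k$, the compressors meet their tolerance and the switches perform their first operator within their tolerance.
\end{enumerate}
This is possible because the earlier stages are already fixed and $\eps_k\to0$ as $K_k\to\infty$.

By (i) and the choice of $\lambda_k$, all four pieces of stage $k+1$ satisfy $[\,\cdot\,]_s\le\kappa_k\ell_k$. This bound decreases to zero, and the pieces have disjoint compact supports. Hence their sum converges in the norm $[\,\cdot\,]_s$, and $A\in G^s$.

\textbf{Step 3: the evolution at viscosity $\eps_k$.} Let $u\in X_d$. We follow the ideal operators through the successive intervals.

By (ii), in a stage $j<k$ the compressor sends $D_{h_j}u$ to $D_{\ell_j}u$, and the switch sends this to $D_{h_{j+1}}u$. In stage $k$ the effective viscosity is $4^{-K_k}\nu_k$ for the compressors and $\nu_k$ for the switches. So $D_{h_k}u$ is sent to $D_{\ell_k}u$ and then to $D_{\ell_k}R_ku$.

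On the central interval we have $|A|\le\kappa_k\ell_k$. Rescale $x$ by $\ell_k$ and apply Lemma \ref{lem:pulse} with the zero pulse and $\kappa=2\kappa_k\ge\kappa_k+2\sqrt{\nu_k}$. It shows that the evolution across this interval is within $\eta_k$ of the identity on $D_{\ell_k}X$.

On $\bar\Delta_k'$ the switch acts as the identity, and on $\bar\Delta_k$ the state becomes $D_{h_k}R_ku$. For $j=k-1,\dots,1$, the mirror half of stage $j$ sends $D_{h_{j+1}}R_ku$ to $D_{\ell_j}R_ku$ and then to $D_{h_j}R_ku$. The final state is $R_ku$. By \eqref{4.1},
\[
\|S^{\eps_k}[A]-R_k\|_{X_d}\le4\sum_{j\le k}\eta_j+\eta_k\le\eta .
\]
Since $\eps_k\to0$ and every tail of $(R_k)$ is dense, the theorem follows.
\end{proof}

\begin{corollary}
For every $s>2$ and every nonzero $u_0\in L^2(\R_+;\R^2)$ there is a symmetric $A(t)\in G^s$ such that the solutions of \eqref{1.1} with $B=0$ and $T=1$ do not converge in the sense of distributions. Moreover, the admissible solution with datum $u_0$ is not unique.
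\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:div} with $E=\R u_0$, $\eta=\frac12$ and $R=\pm I$. Proposition \ref{prop:layer} gives two admissible solutions $u^\pm$, both viscous limits, with $\|u^\pm(1)\mp u_0\|\le\frac12\|u_0\|$. They differ at $t=1$. Being weakly continuous in time, they also differ as distributions.
\end{proof}

\subsection{A time-independent system in the half-plane}

\begin{theorem}\label{thm:plane}
For every $s>2$ there are a compactly supported symmetric $2\times2$ matrix function $A(y)\in G^s$ and a datum $U_0\in C_c^\infty(\R_+\times\R;\R^2)$ such that the solutions of
\[
\begin{cases}
U_t+A(y)U_x+U_y=\eps(U_{xx}+U_{yy}),& x>0,\ y\in\R,\\
U|_{x=0}=0,\qquad U|_{t=0}=U_0
\end{cases}
\]
have no weak limit in $L^2$ at time $t=3$ as $\eps\to0$.
\end{theorem}

\begin{proof}
Take $u_0\in C_c^\infty(\R_+;\R^2)$ with $\|u_0\|=1$. Let $A$ be given by Theorem \ref{thm:div} for $E=\R u_0$ and $\eta=\frac14$, and extend it by zero. By \eqref{4.2} we may replace $(A,u_0)$ with $(\ell A,D_\ell u_0)$. So we may assume that $\|A'\|_{L^2}\le\frac18$.

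Regard $y$ as time, and let $u^\eps(y,x)$ solve the one-dimensional problem for $y\ge-2$ with $u^\eps(-2)=u_0$. Outside $0<y<1$ this is the heat equation. Hence there are two sequences $\eps\to0$ along which $u^\eps(y)$ is within $\frac14+o(1)$ of $u_0$ and of $-u_0$, respectively, uniformly for $1\le y\le2$.

The derivative $u^\eps_y$ satisfies the same equation and boundary condition, with source $-A'u^\eps_x$ and datum $\eps u_0''$. Using \eqref{2.1}, we get
\begin{equation}\label{5.1}
\|u^\eps_y(y)\|\le\eps\|u_0''\|+\int|A'|\,\|u_x^\eps\|\,dy\le\eps\|u_0''\|+\frac1{8\sqrt{2\eps}} .
\end{equation}

Choose $\zeta\in C_c^\infty(-2,-1)$ with $\|\zeta\|_{L^2}=1$. Put $U_0=\zeta(y)u_0(x)$ and $\tilde U=\zeta(y-t)u^\eps(y,x)$. The difference $e=U-\tilde U$ solves the two-dimensional problem with zero data and source $\eps\tilde U_{yy}$. Therefore $\frac d{dt}\|e\|^2\le\frac\eps2\|\tilde U_y\|^2$, where the norms are now in $L^2(\R_+\times\R)$. By \eqref{5.1},
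\[
\limsup_{\eps\to0}\|e(3)\|^2\le\frac3{256}<\frac1{64}.
\]
Along the two sequences, $U(3)$ is thus eventually within $\frac12$ of the unit vectors $\zeta(y-3)u_0(x)$ and $-\zeta(y-3)u_0(x)$, respectively. This excludes weak convergence.
\end{proof}

\appendix
\section{Appendix}

We prove Lemma \ref{lem:var}. Recall that $\delta=e^{-2m}$. Divide $[0,T]$ into $O(m)$ intervals of length at most $c/m$. On one such interval $\Delta$, let $p(t)$ be the Taylor polynomial of $A_b$ of degree $m$ at the left endpoint. Since $A_b\in G^2$, Taylor's formula gives
\[
|A_b-p|+|A_b'-p'|\le C^{m+2}\,\frac{((m+1)!)^2}{m!}\Big(\frac cm\Big)^m\le C\delta^2\qquad\text{on }\Delta,
\]
provided that $c$ is small enough, independently of $m$.

The scalar function $a/\sqrt{1+a^2}$ has bounded first and second derivatives. By the divided-difference formulas for derivatives of matrix functions, so does $F$ on the space of symmetric $n\times n$ matrices. Consequently,
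\[
\Big|\frac d{dt}\big(F(A_b/\delta)-F(p/\delta)\big)\Big|\le C\big(\delta^{-1}|A_b'-p'|+\delta^{-2}|A_b-p|\,|A_b'|\big)\le C .
\]
It remains to show that each entry $f(t)=F(p(t)/\delta)_{jk}$ has variation at most $Cm$ on $\Delta$.

We count level crossings, as in the proof of Spijker's lemma \cite{WT}. By the Tarski--Seidenberg theorem \cite{BCR}, the set $\{(M,z):F(M)_{jk}=z\}$ is described by sign conditions on a finite list of polynomials in $(M,z)$. This list depends only on $n$. Fix $z$ and substitute $M=p(t)/\delta$. Each polynomial in the list then either vanishes identically in $t$ or has at most $Cm$ zeros. So the set $\{f=z\}$ has at most $Cm$ connected components.

The function $f$ is real-analytic and $|f|\le1$. Unless it is constant, it therefore takes each value at most $Cm$ times. Hence
\[
\int_\Delta|f'|\,dt=\int_{-1}^1\#\{t\in\Delta:f(t)=z\}\,dz\le Cm .
\]
Summing over the $O(m)$ intervals gives $\int_0^T|P_m'|\,dt\le Cm^2$. \qed

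\end{document}
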